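# A short proof of the Gray–Wyner caching theorem for correlated sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hassanzadeh, Tulino, Llorca and Erkip proved that Gray–Wyner compression followed by coded caching is optimal on explicit memory ranges, and within explicit additive gaps elsewhere. We give a short proof of all three parts of their result, with the same ranges and constants. It uses one entropy identity and two XOR codes, and solves no optimization problem. In a separate final section we run the same codes on Slepian–Wolf bin indices. This determines the optimal peak rate for two arbitrarily correlated files and two receivers at every cache size.

## 1. The theorem

### Model

A sender holds $N$ files $X_1^n,\dots,X_N^n$, formed from $n$ independent copies of a finite-alphabet vector $(X_1,\dots,X_N)$. There are $K\ge2$ receivers. Receiver $k$ caches a function $Z_k$ of the library, of at most $nM$ bits. A demand $d\in\{1,\dots,N\}^K$ is then announced, and the sender broadcasts a binary string $Y_d$, possibly of variable length. For every $d$, receiver $k$ must recover file $d_k$ from $(Z_k,Y_d)$ with error probability tending to zero.

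The *peak rate* is the maximum of $\mathbb E|Y_d|/n$ over $d$. The *average rate* is its mean over uniform $d$. Let $R^*(M)$ and $\bar R^*(M)$ be the least asymptotic rates in the closures of the respective achievable regions. Write

$$J=H(X_1,\dots,X_N),\qquad h_i=H(X_i),\qquad a=J-\max_i h_i .$$

Thus $a=\min\{H(X_1|X_2),H(X_2|X_1)\}$ for two files, and $a=\min_i H(X_j,X_l|X_i)$ for three, where $\{i,j,l\}=\{1,2,3\}$. Throughout, $0\le M\le J$.

### The two-step scheme

A *Gray–Wyner code* maps the library to binary descriptions $W_s$ of lengths $n\rho_s+o(n)$, one for each nonempty $s\subseteq\{1,\dots,N\}$. File $i$ must be recoverable from $(W_s)_{s\ni i}$ with vanishing error. We write $W_0$ for the description common to all files, and call $W_1,\dots,W_N$ private.

The scheme of [1], called GW-MR, applies such a code and then caches and delivers the descriptions as arbitrary bit strings. Descriptions with the same $|s|$ form a sublibrary, and sublibraries are served separately. The scheme uses memory sharing, and optimizes over the division of the cache and over the tuple $(\rho_s)$. Denote its peak and average rates by $R_{\rm GW}\ge R^*$ and $\bar R_{\rm GW}\ge\bar R^*$.

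**Theorem 1** ([1, Theorems 9, 10 and 13]).

*Two files, $K$ receivers.* Let $U$ be a finite random variable such that $X_1-U-X_2$ is a Markov chain. Put $\rho_i=H(X_i|U)$ and $t=\min\{\rho_1,\rho_2\}/K$.

**(a)** $R_{\rm GW}=R^*$ on $[0,t]\cup[J-2t,J]$. Elsewhere,
$$R_{\rm GW}-R^*\le a/2-t .$$

**(b)** $\bar R_{\rm GW}=\bar R^*$ on $[J-2t,J]$. Elsewhere,
$$\bar R_{\rm GW}-\bar R^*\le \tfrac14\big(H(X_1|X_2)+H(X_2|X_1)\big)-2^{-K}(\rho_1+\rho_2).$$

*Three files, two receivers.* Take a Gray–Wyner code with common rate $\rho_0$, all three pair rates $\rho'$ and all three private rates $\rho$, where $\rho_0+3\rho'+3\rho=J$. Put $\mu=\rho_0+\frac32(\rho'+\rho)$ and $\delta=a/2-\rho$.

**(c)** $R_{\rm GW}-R^*$ is at most $\delta$ on $[0,\mu]$, at most $\delta/2$ on $[\mu,J-\frac32\rho]$, and zero on $[J-\frac32\rho,J]$.

The statements in [1] are the cases where $U$ maximizes $t$ (the maximum is their $M_K$) and where the three-file code maximizes $\rho$.

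### Previous work

The only proof of Theorem 1 that I know is the one in [1]. The conference papers [2, 3] state special cases and defer the proofs. Lim, Wang and Gastpar [4] give general inner and outer bounds in terms of auxiliary random variables. Wan, Tuninetti, Ji and Caire [5] treat files built from shared blocks, under uncoded placement.

The proof in [1] is spread over eleven appendices. It imports a general cut-set theorem for cache-demand augmented graphs. It computes optimal cache allocations by Lagrange multipliers and by a linear program. It uses the delivery scheme of Yu, Maddah-Ali and Avestimehr [6] and a new two-request scheme with coded placement. It then orders the breakpoints of the upper and lower bounds and compares the bounds in 21 cases, with three auxiliary lemmas.

### What is new

The proof below needs none of that machinery. We join four explicit points by a polygon, and then use one observation for each part.

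- In (a), the upper and lower bounds are the same function with different values of one parameter.
- In (b), the gap is monotone in $M$, and the claimed constant is its value at $M=0$.
- In (c), the three edges are compared with two converse lines and their mean. Uncoded placement suffices.

The building blocks are known, and we reprove them. The converse adapts the two-user argument of Maddah-Ali and Niesen [7], and yields inequalities that appear in [1]. The XOR codes come from [7] and from Chen, Fan and Letaief [8]. Cutting off the excess of the longer description follows [1].

Besides basic entropy facts and Fano's inequality, we quote only the classical theorem that supplies the first step of the scheme.

> **Gray–Wyner [9].** For $N=2$ and any finite $U$, there is a Gray–Wyner code with rates $\rho_0=I(X_1,X_2;U)$, $\rho_1=H(X_1|U)$ and $\rho_2=H(X_2|U)$.

Sections 2–4 prove Theorem 1. Section 5 proves an additional result, Theorem 2, which to my knowledge is new.

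## 2. The converse

Fix a sequence of schemes with memory $M$, bounded rates and vanishing error. Pass to a subsequence on which $r(d)=\lim\mathbb E|Y_d|/n$ exists for every $d$.

Give each cache the cost $M$ and each broadcast $Y_d$ the cost $r(d)$. A set $S$ of caches and broadcasts with total cost $c(S)$ has entropy $H(S)\le n\,c(S)+o(n)$. Variable lengths are harmless here, since a length with mean $O(n)$ has entropy $O(\log n)$. Say that $S$ *decodes* file $i$ if it contains some $Z_k$ and $Y_d$ with $d_k=i$.

**Lemma.** Suppose $S\cup T$ decodes every file, where $T$ may be empty. Then $c(S)+c(T)\ge J$. If in addition $S$ and $T$ each decode file $i$, then $c(S)+c(T)\ge J+h_i$.

*Proof.* Use $H(S)+H(T)=H(S,T)+I(S;T)$. Fano's inequality gives $H(S,T)\ge nJ-o(n)$. Under the additional hypothesis it also gives
$$I(S;T)\ge I(X_i^n;T)-H(X_i^n|S)\ge nh_i-o(n).\qquad\square$$

**Two files.** Let $d$ be a demand with $d_1=d_2=i$, and let $d'$ be $d$ with its second entry changed. Apply the lemma to the set $\{Z_1,Z_2,Y_{d'}\}$, to the set $\{Z_2,Y_d,Y_{d'}\}$, and to the pair $S=\{Z_1,Y_{d'}\}$, $T=\{Z_2,Y_d\}$. With $x^+=\max\{x,0\}$, the results are
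$$r(d')\ge J-2M,\qquad r(d)+r(d')\ge J-M+(h_i-M)^+ . \tag{1}$$

Define
$$f_\tau(M)=\max\Big\{J-2M,\;\; J-\tau-M,\;\; \tfrac12(J-M)\Big\}.$$
Choosing $i$ with $h_i=J-a$ in (1) gives
$$R^*\ge f_{a/2}. \tag{2}$$

The pairs $\{d,d'\}$ partition the demands, and half of them have $i=1$. Averaging the second inequality of (1) gives
$$\bar R^*(M)\ge L(M):=\tfrac12(J-M)+\tfrac14(h_1-M)^++\tfrac14(h_2-M)^+ . \tag{3}$$

**Three files, two receivers.** Label the files so that $h_1=J-a$. Apply the lemma to the pair $S=\{Z_1,Y_{(1,2)}\}$, $T=\{Z_2,Y_{(3,1)}\}$, and to the set $\{Z_1,Y_{(1,1)},Y_{(2,2)},Y_{(3,3)}\}$. This gives
$$R^*(M)\ge \ell_1(M):=J-\tfrac a2-M,\qquad R^*(M)\ge\ell_2(M):=\tfrac13(J-M). \tag{4}$$

All these bounds are continuous in $M$, so they hold on the closures of the achievable regions.

## 3. Two files

We measure lengths in units of $n$ bits. The $o(n)$ bits left over from source coding or rounding are simply broadcast. Cutting every description in the ratio $\lambda:(1-\lambda)$, and using a different code on each part, achieves the segment between two memory–rate points. This is memory sharing.

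Take the Gray–Wyner code given by $U$. The Markov condition implies
$$\rho_0+\rho_1+\rho_2=J,\qquad \rho_1\le H(X_1|X_2),\qquad \rho_2\le H(X_2|X_1). \tag{5}$$
In particular $t\le a/2$ and $t\le J/4$.

Assume $\rho_1\ge\rho_2=Kt$, and put $e=\rho_1-\rho_2$ and $q=2^{-K}$. Split
$$W_1=(A_1,\dots,A_K,E),\qquad W_2=(B_1,\dots,B_K),$$
where each $A_k$ and $B_k$ has length $t$, and $E$ has length $e$. Given a demand, let $D_k=A_k$ if $d_k=1$ and $D_k=B_k$ if $d_k=2$.

We use the following codes. A dash marks a rate we do not need.

| | Receiver $k$ caches | $M$ | Peak rate | Average rate |
|---|---|---|---|---|
| $P_0$ | nothing | $0$ | $J$ | $J-q(\rho_1+\rho_2)$ |
| $P_1$ | $A_k\oplus B_k$ | $t$ | $J-2t$ | – |
| $P_2$ | all but $A_k,B_k,E$ | $J-2t-e$ | – | $t+(1-q)e$ |
| $P_3$ | all but $A_k,B_k$ | $J-2t$ | $t$ | $t$ |
| $P_4$ | everything | $J$ | $0$ | $0$ |

**Delivery for $P_0$.** Send $W_0$ and the requested private descriptions. Each file goes unrequested with probability $q$.

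**Delivery for $P_2$ and $P_3$.** Send $D_1\oplus\dots\oplus D_K$. Receiver $k$ knows every summand except $D_k$, so it recovers $D_k$. In $P_2$, also send $E$ if anyone requests file 1.

**Delivery for $P_1$.** If only file $i$ is requested, send $(W_0,W_i)$, of length at most $J-Kt\le J-2t$. Otherwise the receivers form two nonempty groups according to their request. Send everything except $D_1,\dots,D_K$. Also send $D_k\oplus D_l$ for consecutive members $k,l$ of each group. The total length is $J-Kt+(K-2)t=J-2t$.

Receiver $k$ hears the member of $\{A_k,B_k\}$ other than $D_k$, so its cache yields $D_k$. The XORs then yield $D_l$ for every $l$ in its group. These are exactly the pieces it needs that were not sent.

### Proof of (a)

The polygon through the peak-rate points $P_0,P_1,P_3,P_4$ is the graph of $f_t$. With (2), we get
$$f_{a/2}\le R^*\le R_{\rm GW}\le f_t .$$
The two maxima differ only in their middle terms, and these differ by $a/2-t\ge0$. This proves the gap bound. On $[0,t]\cup[J-2t,J]$, the maximum defining $f_t$ is attained by its first or last term, so equality holds throughout. $\square$

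### Proof of (b)

Let $g$ be the polygon through the average-rate points $P_0,P_2,P_3,P_4$. By (3),
$$L\le\bar R^*\le\bar R_{\rm GW}\le g .$$
On the last edge, $g=\frac12(J-M)\le L$, which proves optimality on $[J-2t,J]$. On the other two edges, $g-L$ is nonincreasing:

- Along $P_0P_2$, the quantity $g(M)+M$ goes from $J-qe-2Kqt$ to $J-qe-t$. Since $2Kq\le1$, the slope of $g$ is at most $-1$. The slope of $L$ is always at least $-1$.
- Along $P_2P_3$, the slope of $g$ is $-(1-q)\le-\frac34$. Here $M\ge J-2t-e\ge J-\rho_1\ge h_2$ by (5), so the slope of $L$ is at least $-\frac34$.

The gap is therefore at most
$$g(0)-L(0)=\tfrac14\big((J-h_2)+(J-h_1)\big)-q(\rho_1+\rho_2),$$
which is the claimed bound. $\square$

## 4. Three files

Cut each pair description and each private description into two halves. Use the following placements.

| | Receiver $k$ caches | $M$ | Peak rate |
|---|---|---|---|
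| $Q_0$ | nothing | $0$ | $J-\rho$ |
| $Q_1$ | $W_0$ and half $k$ of the other six descriptions | $\mu$ | $\rho'+\rho/2$ |
| $Q_2$ | $W_0$, the pair descriptions, and half $k$ of each private description | $J-\frac32\rho$ | $\rho/2$ |
| $Q_3$ | everything | $J$ | $0$ |

For $Q_0$, send everything except the private description of an unrequested file. For $Q_1$ and $Q_2$, each receiver still needs a string of the stated length, and the other receiver has cached that string. Send the XOR of the two strings, aligning private bits with private bits.

### Proof of (c)

We compare the three edges of the polygon $Q_0Q_1Q_2Q_3$ with $\ell_1$, $\frac12(\ell_1+\ell_2)$ and $\ell_2$. By (4), each of these is a lower bound on $R^*$.

- $Q_0$ lies on the line $\ell_1+\delta=J-\rho-M$, and $Q_1$ lies $\rho'/2$ below it.
- $Q_1$ and $Q_2$ lie on the line $\frac12(\ell_1+\ell_2)+\frac\delta2=\frac23(J-M)-\frac\rho2$.
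- $Q_2$ and $Q_3$ lie on $\ell_2$.

The gaps on the three edges are thus at most $\delta$, $\delta/2$ and $0$. This completes the proof of Theorem 1. $\square$

**Remark 1 (the scheme is that of [1]).** Every code above is one of the options over which GW-MR optimizes. Sublibraries are never mixed, and $W_0$ and $E$ are either cached by everyone or sent uncoded. The equal-length private parts use the point of [8], or the point of [7, 6] at which each piece is missing from exactly one cache. In $Q_1$, the pair descriptions use the uncoded placement of [1] at memory $\frac32\rho'$. As a cross-check, the rate formulas in [1, Theorems 4, 5 and 11] are convex in $M$ and pass through our points, so they lie on or below our polygons.

**Remark 2.** Avoiding the ordering of breakpoints also avoids a flaw in the original argument. Lemma 3 of [1] asserts that $\rho'/2\le\max_{i,j}H(X_i,X_j)-\frac12(J+\max_ih_i)$ for every code as in (c). For three independent fair bits, with $W_{12}=X_1^n$, $W_{23}=X_2^n$ and $W_{13}=X_3^n$, this reads $\frac12\le0$. The proof above shows that the theorem is unaffected.

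## 5. The same codes without Gray–Wyner compression

This section is not needed for Theorem 1. Even for two receivers, [1] leaves $R^*(M)$ undetermined at intermediate $M$, and its Remark 6 suggests joint compression and caching. Small changes to $P_1$ and $P_3$ settle this case.

**Theorem 2.** For two files with any joint distribution, and any $K\ge2$,
$$f_{a/2}\le R^*\le f_{a/K}.$$
In particular, for two receivers and all $0\le M\le J$,
$$R^*(M)=\max\Big\{J-2M,\;\;\tfrac12\big(J+\max\{h_1,h_2\}\big)-M,\;\;\tfrac12(J-M)\Big\}.$$

We use the Slepian–Wolf theorem [10] in the following form. For an i.i.d. finite-alphabet pair $(X^m,X'^m)$, there is a function of $X^m$ alone, of $mH(X|X')+o(m)$ bits, from which $X^m$ can be recovered given $X'^m$, with vanishing error. Call it the *bin index* of $X^m$.

*Proof.* The lower bound is (2). For the upper bound, assume $h_1\ge h_2$. Then $h_1=J-a$, $H(X_2|X_1)=a$ and $H(X_1|X_2)=a+h_1-h_2$.

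Cut the library into $K$ blocks of $m=\lfloor n/K\rfloor$ symbols, and broadcast the leftover symbols uncoded. Let $F_{i,k}$ be block $k$ of file $i$. We measure sizes in units of $m$ bits and suppress $o(m)$ terms, which the closure in the definition of $R^*$ absorbs. Each decoder makes a bounded number of source-decoding steps, so its total error probability vanishes.

Let $C_{2,k}$ be the bin index of $F_{2,k}$, which has size $a$. Split the bin index of $F_{1,k}$ into $C_{1,k}$, of size $a$, and $E_k$, of size $h_1-h_2$. Call the $C_{i,k}$ *keys*, and pad them to equal length. Define two *views* of block $k$:
$$V_{1,k}=F_{1,k},\qquad V_{2,k}=(F_{2,k},E_k).$$
After ordinary lossless compression, each view has size $J-a$ and a whole block has size $J$. By construction:

- $V_{i,k}$ determines $F_{i,k}$ and $C_{i,k}$.
- $C_{i,k}$ and the opposite view $V_{3-i,k}$ together determine $F_{i,k}$.

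*Small memory.* Receiver $k$ caches $C_{1,k}\oplus C_{2,k}$. If only file $i$ is requested, send its $K$ views, of total size $K(J-a)\le KJ-2a$. Otherwise send $V_{3-d_k,k}$ for every $k$. As in $P_1$, also send $C_{i,k}\oplus C_{i,l}$ for consecutive receivers $k,l$ in the group requesting file $i$, for $i=1,2$. The total size is $K(J-a)+(K-2)a=KJ-2a$.

A receiver $k$ that wants file $i$ computes $C_{3-i,k}$ from the broadcast view, and then $C_{i,k}$ from its cache. The XORs give $C_{i,l}$, and hence $F_{i,l}$, for every $l$ in its group. For every other $l$, the view $V_{i,l}$ was sent. So $(M,R)=(a/K,\,J-2a/K)$ is achievable.

*Large memory.* Take block indices modulo $K$. Receiver $k$ caches $V_{2,k}$, $V_{1,k+1}$ and the other $K-2$ blocks in full, a total size of $KJ-2a$. It knows every key except possibly $C_{1,k}$ and $C_{2,k+1}$. The first of these completes file 1 and the second completes file 2. These pairs of keys are disjoint for different receivers, so the XOR of the $K$ needed keys serves everyone. So $(M,R)=(J-2a/K,\,a/K)$ is achievable.

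Time sharing between these two points and the trivial points $(0,J)$ and $(J,0)$ gives $f_{a/K}$. $\square$

By (5), $a/K\ge t$ for every admissible $U$. Hence $f_{a/K}$ is at least as good an upper bound on $R^*$ as $f_t$, and it involves no auxiliary random variable.
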